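# Complete transmission statistics of a strongly absorbing random waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the joint distribution of the transmission eigenvalues of a many-channel random waveguide with strong absorption, for every ratio of its length $L$ to the localization length $\xi$. The logarithms of the eigenvalues form a determinantal process, the same one with and without time-reversal symmetry. The Laplace transform of the conductance distribution is a Fredholm determinant and obeys a closed nonlinear equation, which gives all cumulants and a lower tail much thinner than log-normal. For a wide array of coupled waveguides the transmitted intensity follows the Kardar-Parisi-Zhang equation, and its logarithm has Tracy-Widom fluctuations.

## I. Introduction

Waves that cross a disordered medium interfere, and the transmitted power varies from sample to sample. Microwave experiments measure the distribution of this power up to lengths comparable to the localization length $\xi$ [1]. The samples absorb, typically over a length $\xi_a\ll\xi$. Absorption couples the transmission eigenvalues to the reflection matrix [2], so the exact solution for lossless wires [3] does not apply.

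The quantities of interest are the eigenvalues $\tau_1\ge\tau_2\ge\dots$ of $tt^\dagger$, where $t$ is the transmission matrix, the conductance $T=\sum_i\tau_i$, and the plane-wave transmittance $T_a=(tt^\dagger)_{aa}$. Brouwer [4] derived a hierarchy of equations for their moments when $\ell\ll\xi_a\ll\xi$, with $\ell$ the mean free path. He inferred from the moments that $T_a$ is log-normal, and that $T$ becomes log-normal for $L\gg\xi$. He also obtained the eigenvalue density for $L\ll\xi$. Later studies have used numerical solutions of the wave equation [5] or transport equations for the diffusive regime [6]. To our knowledge, neither the eigenvalue distribution nor the distribution of $T$ has been found in the crossover $L\sim\xi$. The moments grow as $e^{cn^2}$, too fast to guarantee a unique distribution.

In this paper we take the limit $\xi/\xi_a\to\infty$ in the stochastic equations themselves. We obtain:

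- the joint distribution of the transmission eigenvalues at every $L/\xi$, Eq. (19);
- the distribution of $T$, all its cumulants, and its lower tail, Eqs. (22)–(25);
- the distribution of the transmittance of a wide array, Eqs. (27) and (28).

The condition $\ell\ll\xi_a$ is not needed.

Several ingredients are known. The decoupling of reflection from transmission, which we prove in Sec. III C, was found at the level of moments in Ref. [4]. The kernel (19) was discovered for products of random matrices [7,8] and for Brownian motion on the general linear group [9,10]. Equation (23) has the form of the Toda equation for Hurwitz numbers [11]. Tracy-Widom statistics are known for the Kardar-Parisi-Zhang (KPZ) equation [12,13], and have been seen numerically in lossless two-dimensional insulators [14]. What is new is the proof that these structures govern an absorbing waveguide, and the transmittance distributions that follow.

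Section II defines the model, and Sec. III takes the limit of strong absorption. Section IV solves the limiting equation for one waveguide, and Sec. V treats a wide array. Section VI summarizes.

## II. Scattering approach

Consider $M$ parallel waveguides with $N$ channels each, and let $P_j$ project onto waveguide $j$. We set $\chi=1$ with time-reversal symmetry and $\chi=0$ without it. Adding a thin slice with reflection matrix $dB$ changes the reflection and transmission matrices according to the Itô equations

$$
dr=dB-r\,dB^\dagger r-(n+\mu)\,r\,d\sigma,\qquad
dt=-t\,dB^\dagger r-\tfrac12(n+\mu)\,t\,d\sigma, \tag{1}
$$

with $r(0)=0$ and $t(0)=1$. Here $\sigma=L/\xi$, $\xi=n\ell$, and $\mu=\xi/\ell_a$, where $\ell_a=2\xi_a^2/\ell$ is the ballistic absorption length. The number $n=N+O(1)$ is given below.

For $M=1$, Eq. (1) is the continuum limit of the model of Refs. [2,4]. The random unitary factors of each slice have been absorbed in the choice of basis, which does not affect $tt^\dagger$.

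The complex Brownian matrix $B$ is symmetric if $\chi=1$, and then so is $r$. Products of two factors $dB$ vanish. For channels $p$ in waveguide $j$ and $q$ in waveguide $k$,

$$
dB_{pq}\,dB^*_{p'q'}=S_{jk}(\delta_{pp'}\delta_{qq'}+\chi\,\delta_{pq'}\delta_{qp'})\,d\sigma .
$$

Writing products of increments per unit $\sigma$ from now on, we have for any matrix $F$

$$
dB\,F\,dB^\dagger=dB^\dagger F\,dB=\sum_{jk}P_jS_{jk}\operatorname{tr}(P_kF)+\chi\,S\circ F^{\rm T},\qquad
S\circ F=\sum_{jk}S_{jk}P_jFP_k. \tag{2}
$$

We introduce the parameters

$$
g=\sqrt{\mu^2+2\mu N},\qquad \theta=\frac{g^2-\mu^2}{4g^2}=\frac1{4+2\mu/N}. \tag{3}
$$

The waveguides are coupled through $S=1+\varepsilon\Delta$, with $\varepsilon=g/N^2$. The fixed symmetric matrix $\Delta$ has nonnegative off-diagonal entries, zero row sums, and equal diagonal entries. For $M=1$ it is zero. We put $S_0=S_{jj}$ and $n=N+\chi S_0$.

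The medium is passive. Indeed, with $X=dB^\dagger r$ and $Q=1-r^\dagger r$,

$$
dQ=-QX-X^\dagger Q+(X^\dagger QX-nQ+2\mu\, r^\dagger r)\,d\sigma,
$$

which preserves $Q\ge0$. Hence $\|r\|\le1$.

The limit of strong absorption is

$$
N\to\infty,\qquad g\to\infty,\qquad \mu/N\to\gamma\in[0,\infty),\qquad \sigma\ \text{fixed}. \tag{4}
$$

Here $\gamma$ is the limit of $\ell/\ell_a$. The regime of Ref. [4] is $\gamma=0$, where $g\simeq\xi/\xi_a$ and $\theta\to1/4$. Note that $\varepsilon\to0$, while $\varepsilon N$ and $\varepsilon g$ stay bounded.

## III. Strong-absorption limit

Let $V$ consist of $m$ rows of $t$, with $m$ fixed, and let $G_j=VP_jV^\dagger$. We assume that $M=1$ or $m=1$. Define

$$
T_0=\frac{2gN}{N+\mu+g}\;e^{-[g+\chi(1-2\theta)]\sigma}. \tag{5}
$$

In this section we prove the following statement. *In the limit (4), for every $\sigma>0$, the matrices $NG_j/T_0$ converge jointly in distribution to the solution of*

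$$
d\mathcal G_j=\sum_k\mathcal G_k\Delta_{kj}\,d\sigma+\sqrt{2\theta}\;\mathcal G_j^{1/2}\,dH_j\,\mathcal G_j^{1/2},\qquad \mathcal G_j(0)=G_j(0). \tag{6}
$$

Here $\theta=1/(4+2\gamma)$, and the $H_j$ are independent Hermitian Brownian matrices with $dH_{ab}\,dH_{a'b'}=\delta_{ab'}\delta_{ba'}$.

We write $\mathcal D$ for the Itô drift, $\|\cdot\|_2$ for the Hilbert-Schmidt norm, and $C$ for constants independent of $N$. Matrix error terms are measured in operator norm unless stated otherwise.

### A. Evolution equations

Define

$$
R_j=r^\dagger P_jr,\qquad Q_j=P_j-R_j,\qquad U_{jk}=\operatorname{tr}P_kR_j=\|P_jrP_k\|_2^2,\qquad Y=N+\mu-SU .
$$

By Eqs. (1) and (2), the martingale part of $dQ_j$ is $-Q_jX+\Xi_j+\text{h.c.}$, where $\Xi_j=[P_j,dB^\dagger]\,r$. Only the off-diagonal blocks of $dB$ enter $\Xi_j$. Every contraction (2) that contains it therefore has norm $O(\varepsilon N)=O(1)$. The drift is

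$$
\mathcal DQ_j=2(N+\mu)R_j-\sum_k\big[NS_{jk}P_k+(US)_{jk}R_k\big]+\chi\big[r^\dagger(S\circ Q_j^{\rm T})r-S_0Q_j\big]. \tag{7}
$$

Take the trace with $P_k$, using $rP_kr^\dagger=P_k-Q_k^{\rm T}$ when $\chi=1$. This gives

$$
\mathcal DU=N^2S+USU-2(N+\mu)U+\chi A,\qquad A_{jk}=\operatorname{tr}\,Q_k\,(S\circ Q_j).
$$

Hence

$$
\mathcal DY=g^2-Y^2+N^2(1-S^2)-\chi SA,\qquad N^2(1-S^2)=-2g\Delta+O(1). \tag{8}
$$

The entries of $Y$ have quadratic variation at a rate of at most $C(1+\sum_j\|Q_j\|_2^2)$.

The martingale part of $dG_j$ is $-\Gamma_j-\Gamma_j^\dagger$, with $\Gamma_j=VXP_jV^\dagger$. Treating $G=(G_1,\dots,G_M)$ as a row vector, we find

$$
\mathcal DG=-GY+\chi J,\qquad J_j=V(S\circ R_j)V^\dagger-S_0G_j. \tag{9}
$$

### B. Saturation of the reflectance

Let $y(\sigma)$ solve $y'=g^2-y^2$ with $y(0)=N+\mu$, so that $g\le y\le g\coth g\sigma$. Put $\Phi=Y-y$ and $\varphi=\|\Phi\|_2^2/y^2$. Then $\varphi(0)=0$. We stop all processes at the first length $\sigma_*$ at which $\varphi=1/4$.

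Since $\operatorname{tr}R_j^2\le N$ and $N-U=Y-\mu+O(1)$, we have before $\sigma_*$

$$
\|Q_j\|_2^2\le2(N-U_{jj})\le Cy .
$$

Equation (8) then gives $\mathcal D\Phi=-2y\Phi-\Phi^2+O(y)$, with quadratic variation at rate $O(y)$. It follows that

$$
\mathcal D\varphi\le\big[-4y+2\|\Phi\|_2+2y\big]\varphi+C\sqrt\varphi+\frac Cy\le-\tfrac12y\varphi+\frac{C'}g .
$$

Integrating, we obtain for any fixed $\sigma_1$

$$
\big\langle\varphi(\sigma_1\wedge\sigma_*)\big\rangle+\frac12\Big\langle\int_0^{\sigma_1\wedge\sigma_*}y\varphi\,d\sigma\Big\rangle\le\frac Cg. \tag{10}
$$

In particular, the probability of stopping before $\sigma_1$ is $O(1/g)$.

Now fix $0<\sigma_0<\sigma_1$. We call a process *negligible* if the mean integral of its norm over the unstopped part of $[\sigma_0,\sigma_1]$ tends to zero. On this interval $y=g+o(1)$. The quantity $\eta=1+\|Y-g\|_2$ is at most $Cg$, and by Eq. (10) the mean integral of $\eta^2$ is bounded. Thus $\eta/g$ and $\sqrt{\eta/g}$ are negligible.

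### C. Correlations between reflection and transmission

We work on $[\sigma_0,\sigma_1]$ and use one observation three times. Suppose that a bounded process $f$ has bounded quadratic-variation rate and drift $-\kappa gf+e$, where $\kappa\ge1$ is constant and $e/g$ is negligible. Then

$$
\mathcal D|f|^2\le-2g|f|^2+C|e|+C .
$$

Integration and division by $g$ show that $f$ is negligible.

The definition of $Y$ and the rule (2) give

$$
\operatorname{tr}P_kQ_j=(g-\mu)\delta_{jk}+O(\eta),\qquad
XP_kX^\dagger=(N+\mu-g)P_k+O(\eta). \tag{11}
$$

The second estimate also holds for $dB\,R_k\,dB^\dagger$. Equation (7) becomes

$$
\mathcal DQ_j=(g+\mu)P_j-(N+\mu+g)Q_j+\sum_k\big[O(\eta)P_k+O(\eta)Q_k\big]+\chi[\cdots]. \tag{12}
$$

The coefficients $O(\eta)$ are scalars. The last bracket has operator norm $O(1)$ and Hilbert-Schmidt norm $O(\sqrt g)$.

Because $\sum_{k\ne j}U_{jk}=O(\eta)$, we have $\|Q_j-P_jQ_jP_j\|_2=O(\sqrt\eta)$. With $a_j=\operatorname{tr}Q_j^2=O(g)$, this implies

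$$
\operatorname{tr}Q_iP_kQ_jP_l=\delta_{ij}\delta_{kj}\delta_{lj}\,a_j+O(\sqrt{g\eta}). \tag{13}
$$

**First, the trace $a_j$.** Its Itô term is $2\operatorname{tr}Q_j^2XX^\dagger+O(g)$. Equations (11) and (12) give

$$
\mathcal Da_j=2(g^2-\mu^2)-2(N+\mu+g)a_j+2(N+\mu-g)a_j+O(g\eta)=-4g(a_j-2\theta g)+O(g\eta).
$$

Its quadratic-variation rate is $O(g)$, so $a_j/g-2\theta$ is negligible. By Eq. (13), the matrix $A/g-2\theta$ is negligible too.

**Second, the matrix $K=VP_kQ_jP_lV^\dagger$.** Let $\nu=\operatorname{tr}VV^\dagger$, and abbreviate $\bar G=\delta_{kj}\delta_{lj}G_j$. Up to errors $O(\nu\sqrt{g\eta})$, the drift of $K$ has four contributions:

- The damping of $V$ and $V^\dagger$ gives $-(N+\mu)K$.
- Equation (12) gives $(g+\mu)\bar G-(N+\mu+g)K$.
- The contractions of $dQ_j$ with $dV$ and $dV^\dagger$ give $2(N+\mu-g)K$, by Eq. (11).
- The contraction of $dV$ with $dV^\dagger$ gives $\sum_iG_i\operatorname{tr}R_iP_kQ_jP_l$. By Eqs. (11) and (13) this is $(g-\mu-a_j)\bar G$.

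The terms of order $N$ cancel, leaving

$$
\mathcal DK=-3gK+(2g-a_j)\bar G+O(\nu\sqrt{g\eta}).
$$

From Eq. (9), $\mathcal DG_j=-gG_j+O(\nu\eta)$ and $\mathcal D\nu=-g\nu+O(\nu\eta)$. All these quantities have quadratic-variation rates $O(\nu^2)$. The bounded process $f=[K-(1-\theta)\bar G]/\nu$ therefore has drift $-2gf+e$, with $e/g$ negligible. We conclude that

$$
\nu^{-1}\big[VP_kR_jP_lV^\dagger-\theta\,\delta_{kj}\delta_{lj}G_j\big]\quad\text{is negligible.} \tag{14}
$$

**Third, for $\chi=1$, the matrix $E_{kl}=VP_kr^\dagger P_lV^{\rm T}$.** Damping contributes $-2(n+\mu)E_{kl}$ to its drift. The contractions of $dr^\dagger$ with $dV$ and $dV^{\rm T}$ contribute

$$
V(XP_kX^\dagger)r^\dagger P_lV^{\rm T}+VP_kr^\dagger(dB\,R_l\,dB^\dagger)V^{\rm T}=2(N+\mu-g)E_{kl}+O(\nu\eta).
$$

The contraction of $dV$ with $dV^{\rm T}$ vanishes. Hence $E_{kl}/\nu$ has drift $-gE_{kl}/\nu+O(\eta)$, and is negligible.

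These results determine the noise in $G$. Its exact covariance is

$$
(\Gamma_j)_{ab}(\Gamma_{j'})^*_{a'b'}=\sum_{kl}S_{kl}\Big[(G_k)_{aa'}(VP_{j'}R_lP_jV^\dagger)_{b'b}+\chi\,(E_{lj})^*_{a'b}(E_{kj'})_{ab'}\Big].
$$

Up to $\nu^2$ times a negligible process, we therefore have

$$
(dG_j)_{ab}\,(dG_{j'})_{a'b'}=2\theta\,\delta_{jj'}(G_j)_{ab'}(G_j)_{a'b}. \tag{15}
$$

Equation (14) also shows that $[J_j-(\theta-1)G_j]/\nu$ is negligible.

### D. The limiting equation

The drift (9) still contains the large factor $Y$. We remove it by setting

$$
\Omega=(Y+g)^{-1},\qquad c=(N+\mu+g)\,e^{[g+\chi(1-2\theta)]\sigma},\qquad \widetilde{\mathcal G}=c\,G\,\Omega. \tag{16}
$$

Then $\widetilde{\mathcal G}(0)=G(0)$. Before $\sigma_*$ we have $\|\Omega\|=O(1/y)$ and $\|\Omega^{-1}\|=O(y)$.

Use $d\Omega=-\Omega\,dY\,\Omega+(\Omega\,dY\,\Omega\,dY\,\Omega)\,d\sigma$ and the identity

$$
Y\Omega+\Omega(g^2-Y^2)\Omega=g\Omega .
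$$

The noise in $Y$ is of order $\sqrt y$, so it affects the drift and noise of $\widetilde{\mathcal G}$ only at relative order $g^{-1/2}$. Equations (8) and (9) give

$$
\mathcal D\widetilde{\mathcal G}=\chi(1-2\theta)\widetilde{\mathcal G}+\chi\,cJ\Omega+\widetilde{\mathcal G}\,(2g\Delta+\chi SA)\,\Omega+O\big(g^{-1/2}|\widetilde{\mathcal G}|\big). \tag{17}
$$

The drift and the noise amplitude are bounded by $C|\widetilde{\mathcal G}|$ on the whole interval $[0,\sigma_*]$. The stopped processes thus have uniformly bounded moments and are tight.

On $[\sigma_0,\sigma_1]$ we may replace $\Omega$ by $1/2g$, $J$ by $(\theta-1)G$, and $A$ by $2\theta g$. Each error is $|\widetilde{\mathcal G}|$ times a bounded negligible process, so its mean integral vanishes by the Cauchy-Schwarz inequality. The three terms proportional to $\chi$ cancel, since

$$
(1-2\theta)+(\theta-1)+\theta=0 .
$$

What remains is the drift $\widetilde{\mathcal G}\Delta$ and the covariance (15). The interval $[0,\sigma_0]$ contributes $O(\sigma_0)$. Letting $\sigma_0\to0$, every limit point solves the martingale problem of Eq. (6) [15].

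This problem has a unique solution. For $m=1$ the equation is linear. For $M=1$ its coefficients are smooth on positive definite matrices, and the solution stays there because $\ln\det\mathcal G$ is a Brownian motion with constant drift.

Finally, $NG/T_0=\widetilde{\mathcal G}\,(Y+g)/2g$. At fixed $\sigma>0$ the last factor tends to $1$ in probability, by Eq. (10). This completes the proof of Eq. (6).

## IV. Crossover to the localized regime

For a single waveguide, Eq. (6) contains one parameter,

$$
s=2\theta\sigma=\frac{L}{(2+\gamma)\,\xi}. \tag{18}
$$

Time-reversal symmetry enters only through the scale $T_0$. Taking $m=1$, we find that $\ln(NT_a/T_0)$ is asymptotically Gaussian, with mean $-s/2$ and variance $s$. This proves the log-normal law of Ref. [4] and extends it to $\gamma>0$.

### A. Transmission eigenvalues

We now show that *the ordered eigenvalues $\tau_i/T_0$ and their sum $T/T_0$ converge jointly in distribution to $\alpha_i$ and $\hat T=\sum_i\alpha_i$. The points $\ln\alpha_i$ have correlation functions $\det[\mathcal K(x_i,x_j)]$, with*

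$$
\mathcal K(x,x')=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,e^{-sk(k+1)/2-kx}\int_{1-i\infty}^{1+i\infty}\frac{dv}{2\pi i}\,\frac{e^{sv(v-1)/2-vx'}}{(v+k)\,\Gamma(v)}. \tag{19}
$$

This is the critical kernel of Refs. [7,8], shifted by $s/2$.

We start with the $m\times m$ solution $\mathcal G^{(m)}$ of Eq. (6), with $\mathcal G^{(m)}(0)=1$. The logarithms $x_i$ of its eigenvalues are Brownian motions in $s$ with drift

$$
-\tfrac12+\sum_{j\ne i}\frac1{e^{x_i-x_j}-1}=\partial_{x_i}\ln\det\big[e^{(1/2-j)x_l}\big]_{j,l=1}^m .
$$

Started from the origin, this process has the known density [16]

$$
P(x)\propto\prod_{i<j}(x_i-x_j)(e^{-x_j}-e^{-x_i})\prod_ie^{-(x_i+s/2)^2/2s}. \tag{20}
$$

For $0\le k<m$, define

$$
\psi_k(x)=\int_{1-i\infty}^{1+i\infty}\frac{dv}{2\pi i}\,e^{sv(v-1)/2-vx}\prod_{0\le l<m,\ l\ne k}(v+l).
$$

Each $\psi_k$ is a polynomial of degree $m-1$ times the Gaussian in Eq. (20). Laplace inversion gives, for $0\le l<m$,

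$$
\int e^{-lx}\psi_k(x)\,dx=\delta_{kl}\,(-1)^k\,k!\,(m-1-k)!\;e^{sk(k+1)/2}.
$$

By this biorthogonality, the points $x_i-\ln m$ are determinantal. Their kernel is Eq. (19), restricted to $k<m$, with the extra factor $\Gamma(v+k')/[k'^{\,v+k}\Gamma(k'-k)]$ at $k'=m$. This factor has modulus at most $1$ on the contour and tends to $1$. The kernels therefore converge to $\mathcal K$, uniformly on compact sets.

We also need the sum rule

$$
\Big\langle\sum_i\alpha_i\Big\rangle=\int e^x\,\mathcal K(x,x)\,dx=1. \tag{21}
$$

By Laplace inversion the $k$th term is proportional to $1/\Gamma(1-k)$, so only $k=0$ contributes. To justify termwise integration, note that the integrand in Eq. (19) is entire, and move the contour to $\operatorname{Re}v=1-k\pm\frac12$ for $\pm x>0$. There $|1/\Gamma(v)|\le Ck!\,e^{\pi|\operatorname{Im}v|}$. The absolute integral of the $k$th term is then $O(e^{-sk/2})$.

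It remains to pass from the fixed blocks of Sec. III to the whole spectrum. The idea goes back to the theory of infinite unitarily invariant matrices [17], but a direct argument is short.

Let $\Lambda$ be either of the $N\times N$ matrices $Ntt^\dagger/T_0$ and $\mathcal G^{(N)}$. Both have unitarily invariant distributions. In both cases the $m\times m$ corner of $\Lambda$ converges in distribution to $\mathcal G^{(m)}$. Write the eigenvalues of $\Lambda$ as $N\alpha_i^{(N)}$, and put

$$
D_N(z)=\prod_i\big(1+z\alpha_i^{(N)}\big).
$$

The corner has the distribution of $Nu\alpha^{(N)}u^\dagger$, where $u$ consists of $m$ rows of a Haar unitary matrix. An $m\times N$ complex Gaussian matrix can be written as $\zeta=(\zeta\zeta^\dagger)^{1/2}u$, and $\zeta\zeta^\dagger/N\to1$. Hence $\zeta\alpha^{(N)}\zeta^\dagger$ also converges to $\mathcal G^{(m)}$. Averaging over $\zeta$ gives, for $z_a>0$,

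$$
\Big\langle\prod_{a=1}^mD_N(z_a)^{-1}\Big\rangle\to\Big\langle\exp\Big(-\sum_az_a\mathcal G^{(m)}_{aa}\Big)\Big\rangle .
$$

The variables $1/D_N(z)$ lie in $[0,1]$, so these moments determine their limiting joint distribution. It is the same for both choices of $\Lambda$.

For small $z_0>0$, the case $m=1$ shows that $D_N(z_0)\le2$ with probability close to one. Moreover, $|D_N(z)|\le D_N(z_0)^{|z|/z_0}$ for $|z|\ge z_0$. By Montel's theorem, the $D_N$ are tight as entire functions. Both sequences thus converge in distribution, locally uniformly, to the same random function.

As a limit of polynomials with negative zeros, this function has the form $e^{c_0z}\prod_i(1+z\alpha_i)$ with $c_0\ge0$. The choice $\Lambda=\mathcal G^{(N)}$ identifies the $\ln\alpha_i$ as the process (19). For that choice $\langle D_N'(0)\rangle=1$, so Fatou's lemma and Eq. (21) force $c_0=0$. For $\Lambda=Ntt^\dagger/T_0$, convergence of the zeros and of $D_N'(0)=T/T_0$ is the assertion to be proved.

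Two consequences are immediate. The eigenvalues repel quadratically even in the presence of time-reversal symmetry. The probability that $\tau_1<T_0e^x$ tends to $\det(1-\mathcal K)$ on $(x,\infty)$.

### B. Distribution of the conductance

Since $\hat T$ is a sum over a determinantal process, its Laplace transform is

$$
Z(z)=\big\langle e^{-z\hat T}\big\rangle=\det\Big[1-\big(1-e^{-ze^x}\big)\mathcal K\Big]. \tag{22}
$$

The Fredholm series converges absolutely. Indeed, $\langle\det\mathcal G^{(m)}\rangle=e^{-sm(m-1)/2}\le1$, so expansion in principal minors and Fatou's lemma give $\langle\prod_i(1+z\alpha_i)\rangle\le e^z$.

There is also a closed equation for $Z$. Let $Z_m(z)=\langle\exp(-z\operatorname{tr}\mathcal G^{(m)})\rangle$. By Eq. (20) and Andréief's formula, $Z_m(z)$ is proportional to $W_m(z,\frac12-m)$, where

$$
W_m(z,a)=\det\big[\partial_a^i(-\partial_z)^jF\big]_{i,j=0}^{m-1},\qquad F=\int e^{ax-x^2/2s-ze^x}\,dx .
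$$

Jacobi's determinant identity reads

$$
W_{m+1}W_{m-1}=-W_m^2\,\partial_a\partial_z\ln W_m .
$$

Shifting all integration variables by $sb$ shows that $W_m(z,a+b)$ equals $W_m(e^{sb}z,a)$ times a factor independent of $z$. Therefore

$$
\partial_z\,z\,\partial_z\ln Z_m(z)=-m\,\frac{Z_{m+1}(e^sz)\,Z_{m-1}(e^{-s}z)}{Z_m(z)^2},
$$

where the constant is fixed by $\langle\operatorname{tr}\mathcal G^{(m)}\rangle=m$. By Sec. IV A, $Z_m(z/m)\to Z(z)$ locally uniformly for $\operatorname{Re}z>0$. We obtain

$$
(z\partial_z)^2\ln Z(z)=-z\,\frac{Z(e^sz)\,Z(e^{-s}z)}{Z(z)^2}. \tag{23}
$$

All moments of $\hat T$ are finite, because Jensen's inequality and Fatou's lemma bound them by those of $\mathcal G_{11}$. Expanding Eq. (23) at $z=0$ determines the cumulants $c_k$ of $\hat T$ recursively:

$$
\sum_{k\ge1}\frac{k\,c_k\,x^{k-1}}{(k-1)!}=\exp\Big[\sum_{k\ge1}4\sinh^2(ks/2)\,\frac{c_k\,x^k}{k!}\Big]. \tag{24}
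$$

The first three are

$$
c_1=1,\qquad c_2=\cosh s-1,\qquad c_3=\tfrac43(\cosh s-1)^2(\cosh s+2).
$$

For $s=L/2\xi$ they agree with the moments found in Ref. [4].

For $s\to0$, put $x=x'/s^2$ and let $f$ denote the exponent in Eq. (24). The equation reduces to $f=x'e^f$, whose solution is $f=\sum_kk^{k-1}x'^k/k!$. Hence $c_k\simeq k^{k-3}s^{2k-2}$ for every $k$.

### C. Tail of small conductances

Put $\Psi(x)=-\ln Z(e^x)$ and $p=\Psi''$. Equation (23) says that $p>0$ and

$$
\ln p=x-\omega*p,\qquad \omega(x)=\max(s-|x|,0).
$$

Let $I$ be the integral of $p$ over the window $[x_0,x_0+\sqrt{x_0}]$, with $x_0\to\infty$.

For an upper bound, multiply the equation by $p$ and integrate over the window. The function $\omega$ is the autocorrelation of the indicator of an interval of length $s$. The Cauchy-Schwarz inequality and $-p\ln p\le1$ then give

$$
\frac{s^2I^2}{\sqrt{x_0}+s}\le(x_0+\sqrt{x_0})\,I+\sqrt{x_0}.
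$$

For a lower bound, integrate the equation over the window shortened by $s$ at each end. By Jensen's inequality and the upper bound, the integral of $\ln p$ is at most $C\sqrt{x_0}\ln x_0$. Hence

$$
s^2I\ge x_0(\sqrt{x_0}-2s)-C\sqrt{x_0}\ln x_0 .
$$

Together the bounds give $I\simeq x_0^{3/2}/s^2$. Summing over windows and integrating once more yields $\Psi(x)\simeq x^3/6s^2$. Finally,

$$
Z(z)-e^{-zq}\le{\rm Prob}(\hat T<q)\le e\,Z(1/q).
$$

Choosing $z=|\ln q|^4/q$, we find

$$
\ln{\rm Prob}(\hat T<q)\simeq-\frac{|\ln q|^3}{6s^2},\qquad q\to0. \tag{25}
$$

A log-normal distribution would have $|\ln q|^2$ here. The conductance therefore has a thinner lower tail than any log-normal variable, at every value of $L/\xi$. To reach a small $T$, a number of eigenvalues of order $|\ln q|/s$ must be pushed down together.

## V. Wide waveguides

Arrange the $M$ waveguides on a ring, with nearest-neighbor coupling $\Delta_{j,j\pm1}=w$. Take one channel $a$ of waveguide $0$, and let $T_{aj}=\sum_{b\in j}|t_{ab}|^2$ be its transmittance to waveguide $j$. By Eq. (6), $NT_{aj}/T_0$ converges to the solution of

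$$
dI_j=w\,(I_{j+1}+I_{j-1}-2I_j)\,d\sigma+\sqrt{2\theta}\,I_j\,db_j,\qquad I_j(0)=\delta_{j0}, \tag{26}
$$

with independent Brownian motions $b_j$. This is the equation for the partition function of a directed polymer in a random medium.

Introduce the lattice spacing $h=\theta/w$ and the reduced length $\lambda=2\theta^2\sigma/w$. In these units the hopping rate is $1/2h^2$ and the noise variance is $1/h$. Let $w\to\infty$ and $Mh\to\infty$ at fixed $\lambda$. Then $I_0/h$ converges in distribution to $\mathcal Z(\lambda,0)$, where

$$
\partial_\lambda\mathcal Z=\tfrac12\partial_x^2\mathcal Z+\mathcal Z\,\dot{\mathcal W},\qquad\mathcal Z(0,x)=\delta(x),
$$

and $\dot{\mathcal W}$ is space-time white noise. The logarithm of $\mathcal Z$ solves the KPZ equation.

The convergence follows from the standard chaos expansion [18]. Construct the $b_j$ from cell averages of $\dot{\mathcal W}$, and iterate Eq. (26). The $k$th term is a $k$-fold stochastic integral of a product of lattice heat kernels. Over a length interval $\lambda'$, each kernel is bounded by $C\lambda'^{-1/2}$ and converges to the Gaussian kernel by the local central limit theorem. Each term therefore converges in mean square. Its mean square is at most $C^{k+1}/\Gamma(\frac{k+1}2)$, uniformly in $h$, so the sum converges as well.

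The distribution of $\mathcal Z(\lambda,0)$ is known exactly [12]. In the form of Theorem 2.1 of Ref. [13], it gives for $z>0$

$$
\Big\langle\exp\Big(-z\,e^{\lambda/24}\,\frac{NT_{a0}}{hT_0}\Big)\Big\rangle\to\det\Big[1-\frac{z}{z+e^{-(\lambda/2)^{1/3}x}}\,K_{\rm Ai}\Big], \tag{27}
$$

where $K_{\rm Ai}$ is the Airy kernel. If we then let $\lambda\to\infty$,

$$
\Big(\frac2\lambda\Big)^{1/3}\Big[\ln\frac{NT_{a0}}{hT_0}+\frac\lambda{24}\Big] \tag{28}
$$

converges to the Tracy-Widom distribution of the Gaussian unitary ensemble [12,13]. In a wide array, the spread of the log-transmittance thus grows as $L^{1/3}$. In a single waveguide it grows as $L^{1/2}$.

We expect the same behavior in an isotropic diffusive strip, although the proof covers only the array. In such a strip a transverse modulation of wave number $k$ decays at the rate $(\xi_a^{-2}+k^2)^{1/2}$. Matching this to cells of width $W_0$ gives $wW_0^2/\xi=\xi_a/2$. Then $\lambda=L/(4g_\square^2\xi_a)$, where $g_\square=\xi/W_0$ is the sheet conductance. This suggests that the quasi-one-dimensional results apply to widths well below $g_\square\xi_a$.

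## VI. Conclusion

We have obtained the limiting distribution of the transmission eigenvalues and of the conductance of a strongly absorbing waveguide, throughout the localization crossover. In units of $T_0$ it depends only on $s$, which can be measured as the variance of $\ln T_a$. Table I compares the results with the moment theory.

| Quantity | Ref. [4], for $\ell\ll\xi_a\ll\xi$ | This work, for $\xi_a\ll\xi$ |
|---|---|---|
| $T_a$ | log-normal, inferred from moments | log-normal, proved, with $s=L/[(2+\gamma)\xi]$ |
| Eigenvalues | moment equations; density for $L\ll\xi$ | joint distribution at all $L/\xi$, Eq. (19) |
| $T$ | Gaussian and log-normal limits | distribution at all $L/\xi$, Eqs. (22), (23) |
| Cumulants of $T$ | first three | all, Eq. (24) |
| Lower tail of $T$ | not obtained | cubic in $\ln T$, Eq. (25) |
| Wide samples | not treated | KPZ statistics for arrays, Eqs. (27), (28) |

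*Table I. Transmission statistics for strong absorption.*

The results are statements about convergence in distribution in the limit (4). Equations (24) and (25) describe the limiting distribution, and the limits in Sec. V are taken in the order stated. We have not treated finite $\xi_a/\xi$, where the reflection matrix no longer relaxes quickly on the scale $\xi$.
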